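\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Closed orbits in a weakly exact magnetic field]{Closed orbits in a weakly exact magnetic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Merry's theorem on weakly exact magnetic flows over a closed connected Riemannian manifold. The theorem says that every energy level above the Ma\~n\'e critical value $c$ carries a closed orbit in each non-trivial free homotopy class, and that almost every level below $c$ carries a contractible closed orbit. The case $c=\infty$ is included. Both statements follow from one minimax argument, which applies wherever the minimax value has a finite right derivative with respect to the speed. Above $c$ this value is a concave function of the speed, and below $c$ it is monotone.
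\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold and $\sigma$ is a closed $2$-form on $M$. We suppose that $\sigma$ is \emph{weakly exact}, meaning that its lift to the universal cover $\tilde M$ has a primitive $\theta$. No condition is placed on the growth of $\theta$.

The \emph{magnetic flow} $\phi_t$ on $TM$ is the Hamiltonian flow of the energy $\frac12|v|^2$ for the symplectic form twisted by $\sigma$. Its orbits are the curves $(y,\dot y)$ with
\begin{equation}\label{eq:lorentz}
\nabla_t\dot y=Y\dot y,\qquad\text{where }\langle Yv,w\rangle:=\sigma(v,w).
\end{equation}
Which closed orbits one can expect at energy $k>0$ depends on the position of $k$ relative to the \emph{Ma\~n\'e critical value} $c=c(g,\sigma)\in[0,\infty]$, defined in Section \ref{sec:prelim}. As usual, the period of a closed orbit need not be minimal.

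For exact $\sigma$, the levels above $c$ were treated by Contreras, Iturriaga, G.~Paternain and M.~Paternain \cite{CIPP}, and almost all levels below $c$ by Contreras \cite{Con}. Abbondandolo \cite{Abb} later simplified these arguments. Our purpose is to give a simpler proof of the extension to weakly exact forms, due to Merry \cite[Theorem 1.1]{Mer}.

\begin{thm}\label{thm:main}
For $(M,g)$, $\sigma$ and $c$ as above, the following hold.
\begin{enumerate}
\item Suppose $c<\infty$. For every $k>c$, every non-trivial free homotopy class of loops in $M$ contains the projection of a closed orbit of $\phi_t$ of energy $k$.
\item Whether or not $c$ is finite, $\phi_t$ has a contractible closed orbit of energy $k$ for almost every $k\in(0,c)$.
\end{enumerate}
\end{thm}

Before \cite{Mer}, Paternain \cite{Pat} had obtained (1) under a hypothesis on $\pi_1(M)$, and Osuna \cite{Osu} had obtained (2) for $c<\infty$. The abstract mountain pass theorem used in \cite{Mer} is incorrect, and the proof of (2) was repaired in \cite{MerC}. Asselle and Benedetti \cite{AB} gave another proof of (2), valid for Tonelli Hamiltonians.

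\begin{rem*}
The refinements of (2) in \cite[Theorem 5.8]{Mer} also follow from our argument; see the end of Section \ref{sec:sub}.
\end{rem*}

If $\pi_1(M)$ is amenable and $\sigma$ is not exact, then $c=\infty$ by \cite[Corollary 5.4]{Pat}. One therefore recovers the following consequence, also from \cite{Mer}.

\begin{cor}
If $\pi_1(M)$ is amenable and the weakly exact form $\sigma$ is not exact, then $\phi_t$ has a contractible closed orbit of energy $k$ for almost every $k>0$.
\end{cor}

We now outline the method. For a loop $x$ of period $1$, let $L(x)$ be the $L^2$-norm of $\dot x$ and let $\Phi(x)$ be the magnetic flux through $x$. The proofs in \cite{Con,Abb,Mer,MerC,AB} use the free period action
\[
S_k(x,T)=\frac{L(x)^2}{2T}+kT-\Phi(x)
\]
or its differential. We use its infimum over $T>0$, which is affine in the speed $\lambda=\sqrt{2k}$:
\[
J_\lambda(x)=\lambda L(x)-\Phi(x).
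\]
Three parts of the earlier proofs are then no longer needed.

First, the domain of $S_k$ is incomplete, so one has to analyse the Palais--Smale sequences and the gradient lines along which $T\to0$. Here the vector field $\frac{L}{1+L}\nabla J_\lambda$ extends across the constant loops and has a complete flow. No cut-off is used, and the monotonicity argument becomes the single inequality \eqref{eq:key}. It bounds the Sobolev norm of the loops directly, whether or not $c$ is finite.

Second, statement (1) needs no existence argument of its own. It follows from the same minimax theorem as (2), because an infimum of affine functions is concave.

Third, to define and bound $\Phi$ on non-contractible loops, \cite{Mer} uses the existence of a bounded primitive when $c<\infty$, and averages this primitive over amenable subgroups of $\pi_1(M)$. We need only Stokes' theorem and the definition of $c$.

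Several ingredients are borrowed. The functional $J_\lambda$ is well known in the prescribed curvature problem; see for instance \cite{MZ}. The closest precedent is the work of Caldiroli and Capietto \cite{CC}, who combine it with the monotonicity trick for planar curves, covering in particular non-exact fields on rectangular flat $2$-tori. Assenza, Benedetti and Macarini \cite{ABM} eliminate the period in the same way on general manifolds, in their proof that every sufficiently low level carries a closed orbit when $\sigma\ne0$. The monotonicity trick is due to Struwe \cite{Str}, with an abstract version by Jeanjean \cite{Jea}, and was brought to this problem in \cite{Con}. The mountain pass geometry goes back to Novikov and Taimanov (see \cite{Tai}), and the device of unrolling a cylinder many times appears in \cite[Section 4]{Mer}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The setup}

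Using Nash's theorem, we regard $M$ as a Riemannian submanifold of some $\R^d$. Put $\T:=\R/\mathbb{Z}$ and
\[
H:=W^{1,2}(\T,\R^d),\qquad \|w\|^2=\langle w,w\rangle_H:=\int_0^1\bigl(|w|^2+|\dot w|^2\bigr)\,dt,
\]
and let $\Lambda\subseteq H$ be the set of loops with values in $M$. We use the following standard facts (see \cite{Pal,Kli}). The inclusion $H\subseteq C^0(\T,\R^d)$ is compact, and composition with a smooth map is a smooth operation on $W^{1,2}$ loops. The set $\Lambda$ is a closed smooth submanifold of $H$, and $T_x\Lambda$ consists of the $\xi\in H$ tangent to $M$ along $x$. The components $\Lambda_\nu$ of $\Lambda$ correspond to the free homotopy classes $\nu$. We write $\Lambda_0$ for the component of contractible loops. Gradients on $\Lambda$ are taken with respect to $\langle\cdot,\cdot\rangle_H$.

The length of a curve is denoted by $\ell$, and for $x\in\Lambda$ we set
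\[
L(x):=\Bigl(\int_0^1|\dot x|^2\,dt\Bigr)^{1/2}\ge\ell(x).
\]
The function $L$ is $1$-Lipschitz, vanishes exactly at the constant loops, and has smooth square. Since $M$ is compact, a subset of $\Lambda$ on which $L$ is bounded is bounded in $H$. Finally, $b$ denotes the maximum over $M$ of the operator norm of $Y$.

\subsection*{The critical value}

For an absolutely continuous curve $y:[0,T]\to\tilde M$ let
\[
A_k(y):=\int_0^T\tfrac12|\dot y|^2\,dt+kT-\int_y\theta .
\]
Ma\~n\'e's critical value is
\[
c:=\inf\{k\in\R\,:\,A_k(y)\ge0\text{ for every closed curve }y\text{ in }\tilde M\},
\]
with $\inf\emptyset=\infty$. In \cite{Mer} the condition on $k$ is that $A_k$ be bounded below on the curves joining any two given points. The two conditions are equivalent: a closed curve of negative action can be iterated, and if there is no such curve, closing up by a fixed return path gives a lower bound.

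Constant curves show that $c\ge0$. Put $\lambda_*:=\sqrt{2c}\in[0,\infty]$. If $c<\infty$, then
\begin{equation}\label{eq:linear}
\Bigl|\int_\gamma\theta\Bigr|\le\lambda_*\,\ell(\gamma)
\end{equation}
for every closed absolutely continuous curve $\gamma$ in $\tilde M$. Indeed, if $\gamma$ is not constant, take $k>c$ and traverse $\gamma$ in either direction with speed $\sqrt{2k}$. This gives $\sqrt{2k}\,\ell(\gamma)\mp\int_\gamma\theta\ge0$, and we let $k\downarrow c$.

\subsection*{The functional $J_\lambda$}

Consider the smooth $1$-form $\tau$ on $\Lambda$ given by
\[
\tau_x(\xi):=\int_0^1\sigma(\xi,\dot x)\,dt=-\int_0^1\langle Y\dot x,\xi\rangle\,dt .
\]
It satisfies $\|\tau_x\|\le bL(x)$.

\begin{lem}\label{lem:flux}
The form $\tau$ has the following primitives.
\begin{enumerate}
\item On $\Lambda_0$, the function $\Phi(x):=\int_{\tilde x}\theta$, where $\tilde x$ is any lift of $x$, satisfies $d\Phi=\tau$.
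\item If $c<\infty$, then $\tau$ has a primitive $\Phi$ on every component $\Lambda_\nu$, and
\[
|\Phi(x)-\Phi(x')|\le\lambda_*\bigl(\ell(x)+\ell(x')\bigr)\qquad\text{for all }x,x'\in\Lambda_\nu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $u:[0,1]\to\Lambda$ be a piecewise $C^1$ path from $x'$ to $x$. View it as a map $u(s,t)$ on $[0,1]\times\R$, of period $1$ in $t$, and choose a lift $\tilde u$ to $\tilde M$. For $n\in\mathbb{N}$ let $\gamma_n$ be the restriction of $\tilde u$ to the oriented boundary of $[0,1]\times[0,n]$. Then
\begin{equation}\label{eq:stokes}
n\int_u\tau=\int_{\gamma_n}\theta .
\end{equation}
For smooth $u$ this is Stokes' theorem. A $C^1$ path is a limit in $C^1([0,1],H)$ of smooth cylinders (mollify and project to $M$), and both sides pass to the limit. For a piecewise $C^1$ path, add up the pieces.

(1) For a deck transformation $a$, the form $a^*\theta-\theta$ is closed, and hence exact on $\tilde M$. So $\Phi(x)$ does not depend on the lift. If $u$ lies in $\Lambda_0$, then $\tilde u$ has period $1$ in $t$, and the sides $t=0$ and $t=1$ of $\gamma_1$ cancel. Thus $\int_u\tau=\Phi(x)-\Phi(x')$ for every such $u$, which means that $d\Phi=\tau$.

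(2) We have $\ell(\gamma_n)=n\ell(x)+n\ell(x')+2\ell(u(\cdot,0))$. Apply \eqref{eq:linear} to the right-hand side of \eqref{eq:stokes}, divide by $n$ and let $n\to\infty$. The result is
\begin{equation}\label{eq:cylinder}
\Bigl|\int_u\tau\Bigr|\le\lambda_*\bigl(\ell(x)+\ell(x')\bigr).
\end{equation}
If $u$ is closed, running through it $m$ times multiplies the left-hand side by $m$ and leaves the right-hand side unchanged, so $\int_u\tau=0$. Hence $\tau$ is exact, and \eqref{eq:cylinder} is the asserted bound.
\end{proof}

From now on $\Lambda_\nu$ is a component covered by Lemma \ref{lem:flux}, and $\Phi$ is a primitive as given there. For $\lambda>0$ define
\[
J_\lambda:=\lambda L-\Phi:\Lambda_\nu\to\R .
\]
This function is continuous, and it is smooth away from the constant loops.

\subsection*{The vector field $V_\lambda$}

The vector field
\[
V_\lambda:=\frac{1}{1+L}\Bigl(\frac\lambda2\nabla(L^2)-L\nabla\Phi\Bigr)
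\]
is locally Lipschitz on all of $\Lambda_\nu$, and
\[
\|V_\lambda(x)\|\le(\lambda+b)L(x)\le(\lambda+b)\|x\|.
\]
By Gronwall's inequality its integral curves have bounded speed on bounded time intervals. Since $\Lambda_\nu$ is closed in $H$, the flow $\psi^\lambda_s$ of $-V_\lambda$ exists for all time.

This flow fixes the constant loops, so all other flow lines avoid them. At a non-constant loop $V_\lambda=\frac{L}{1+L}\nabla J_\lambda$, and therefore $dJ_\lambda(V_\lambda)\ge\|V_\lambda\|^2$. It follows that for all $x\in\Lambda_\nu$ and $s\ge0$,
\begin{equation}\label{eq:descent}
\int_0^s\|V_\lambda(\psi^\lambda_r x)\|^2\,dr\le J_\lambda(x)-J_\lambda(\psi^\lambda_s x).
\end{equation}

\subsection*{Relating $V_\lambda$ and the magnetic flow}

For $x\in\Lambda_\nu$ let $P_x(t)$ be the orthogonal projection of $\R^d$ onto $T_{x(t)}M$. Then $|\dot P_x|\le C|\dot x|$, where $C$ depends only on $M\subseteq\R^d$. For any $w\in H$ the field $P_xw$ belongs to $T_x\Lambda$ and has derivative $P_x\dot w+\dot P_xw$. Since $P_x$ is symmetric and fixes $\dot x$ and $Y\dot x$, we obtain
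\begin{equation}\label{eq:weak}
(1+L(x))\,\langle V_\lambda(x),P_xw\rangle_H=\int_0^1\bigl(\lambda\langle\dot x,\dot w\rangle+\langle f_x,w\rangle\bigr)\,dt,
\end{equation}
where
\[
f_x:=\lambda\dot P_x\dot x+L(x)\,Y\dot x,\qquad \|f_x\|_{L^1}\le(\lambda C+b)L(x)^2 .
\]

\begin{lem}\label{lem:orbit}
If $x$ is a non-constant loop with $V_\lambda(x)=0$, then $y(t):=x(\lambda t/L(x))$ is the projection of a closed orbit of $\phi_t$ of energy $\lambda^2/2$.
\end{lem}

\begin{proof}
By \eqref{eq:weak}, $\lambda\ddot x=f_x$ in the sense of distributions on $\T$. As $f_x$ is integrable, $\dot x$ is continuous. Then $f_x$ is continuous, so $x$ is of class $C^2$. Differentiating $P_x^2=P_x$ gives $P_x\dot P_xP_x=0$, and hence
\[
\lambda\nabla_t\dot x=\lambda P_x\ddot x=L(x)\,Y\dot x .
\]
Since $Y$ is skew-symmetric, $|\dot x|$ is constant, and so equals $L(x)$. Thus $y$ has speed $\lambda$ and solves \eqref{eq:lorentz}.
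\end{proof}

\section{The Palais--Smale condition and minimax values}

Both parts of Theorem \ref{thm:main} will be deduced from the next statement.

\begin{thm}\label{thm:minimax}
Let $I\subseteq(0,\infty)$ be an open interval. For each $\lambda\in I$ let $\F_\lambda$ be a family of non-empty compact subsets of $\Lambda_\nu$. Assume that:
\begin{enumerate}
\item $\F_{\lambda'}\subseteq\F_\lambda$ whenever $\lambda<\lambda'$;
\item $\psi_1^\lambda(F)\in\F_\lambda$ whenever $F\in\F_\lambda$;
\item $\mu(\lambda):=\inf_{F\in\F_\lambda}\max_FJ_\lambda$ is finite for all $\lambda\in I$.
\end{enumerate}
Then $\mu$ is non-decreasing. If $\mu$ has a finite right derivative at $\lambda$, there is a loop $x\in\Lambda_\nu$ with $V_\lambda(x)=0$ and $J_\lambda(x)=\mu(\lambda)$.
\end{thm}

The proof uses the following form of the Palais--Smale condition on bounded sets. The argument is the usual one for the energy of loops, and the limit is allowed to be constant.

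\begin{lem}\label{lem:ps}
A sequence $(x_n)$ in $\Lambda_\nu$ with $L(x_n)$ bounded and $\|V_\lambda(x_n)\|\to0$ has a subsequence converging in $\Lambda_\nu$.
\end{lem}

\begin{proof}
Pass to a subsequence converging to some $x\in H$, weakly in $H$ and uniformly. Put $w_n:=x_n-x$ and apply \eqref{eq:weak} to $x_n$ and $w_n$. The left-hand side tends to zero, because
\[
\|P_{x_n}w_n\|\le\|w_n\|+CL(x_n)\|w_n\|_\infty
\]
is bounded. Also $\int_0^1\langle f_{x_n},w_n\rangle\,dt\to0$, because $f_{x_n}$ is bounded in $L^1$ and $w_n\to0$ uniformly. Hence $\int_0^1\langle\dot x_n,\dot w_n\rangle\,dt\to0$. Weak convergence gives $\int_0^1\langle\dot x,\dot w_n\rangle\,dt\to0$. Subtracting, we find $\int_0^1|\dot w_n|^2\,dt\to0$. So $x_n\to x$ in $H$, and $x$ lies in the closed set $\Lambda_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Monotonicity follows from (1) and the identity $J_{\lambda+h}=J_\lambda+hL$. Suppose that $\mu$ has a finite right derivative at $\lambda$, and write $\psi_s:=\psi_s^\lambda$. For small $h>0$ put
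\[
\varepsilon_h:=\mu(\lambda+h)-\mu(\lambda)+h^2,
\]
so that $\varepsilon_h=O(h)$ as $h\to0$. Choose $F\in\F_{\lambda+h}$ with $\max_FJ_{\lambda+h}\le\mu(\lambda)+\varepsilon_h$. By (1) and (2) we have $\psi_1(F)\in\F_\lambda$, so some $z\in F$ satisfies $J_\lambda(\psi_1z)\ge\mu(\lambda)$. Now \eqref{eq:descent} gives
\begin{equation}\label{eq:key}
hL(z)+\int_0^1\|V_\lambda(\psi_sz)\|^2\,ds\le J_{\lambda+h}(z)-J_\lambda(\psi_1z)\le\varepsilon_h .
\end{equation}
In particular there is an $s\in[0,1]$ such that $x_h:=\psi_sz$ satisfies $\|V_\lambda(x_h)\|^2\le\varepsilon_h$. By \eqref{eq:key} and the Cauchy--Schwarz inequality, $\|x_h-z\|\le\sqrt{\varepsilon_h}$. Therefore
\[
L(x_h)\le L(z)+\sqrt{\varepsilon_h}\le\varepsilon_h/h+\sqrt{\varepsilon_h},
\]
which stays bounded as $h\to0$. Finally,
\[
\mu(\lambda)\le J_\lambda(\psi_1z)\le J_\lambda(x_h)\le J_\lambda(z)\le\mu(\lambda)+\varepsilon_h .
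\]
By Lemma \ref{lem:ps}, the loops $x_h$ converge along some sequence $h\to0$. Since $V_\lambda$ and $J_\lambda$ are continuous, the limit is the required loop.
\end{proof}

\section{Supercritical energies: $k>c$}

\subsection*{Proof of Theorem \ref{thm:main}(1)}

Let $c<\infty$ and let $\nu$ be non-trivial. Take $I=(\lambda_*,\infty)$, and let each $\F_\lambda$ consist of all one-point subsets of $\Lambda_\nu$. Hypotheses (1) and (2) of Theorem \ref{thm:minimax} are clear, and $\mu(\lambda)=\inf_{\Lambda_\nu}J_\lambda$. Fix $x'\in\Lambda_\nu$. By Lemma \ref{lem:flux}(2),
\[
J_\lambda(x)\ge(\lambda-\lambda_*)L(x)-\lambda_*\ell(x')-\Phi(x')\qquad\text{for all }x\in\Lambda_\nu,
\]
so $\mu$ is finite on $I$.

Being an infimum of affine functions of $\lambda$, the function $\mu$ is concave. It therefore has a finite right derivative at \emph{every} point of $I$. Given $k>c$, Theorem \ref{thm:minimax} yields a zero $x\in\Lambda_\nu$ of $V_\lambda$ for $\lambda=\sqrt{2k}$. This loop is not constant, because $\nu$ is non-trivial. Lemma \ref{lem:orbit} turns it into a closed orbit of energy $k$ in the class $\nu$. \qed

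\section{Subcritical energies: $k<c$}\label{sec:sub}

Here we work on $\Lambda_0$, and $c$ may be infinite.

\subsection*{The mountain pass}

For $\lambda\in I:=(0,\lambda_*)$, let $\F_\lambda$ be the family of compact connected subsets of $\Lambda_0$ that contain both a constant loop and a loop with $J_\lambda<0$. Define $\mu(\lambda)$ as in Theorem \ref{thm:minimax}.

\begin{lem}\label{lem:pass}
For every $\lambda\in I$ we have $0<\mu(\lambda)<\infty$.
\end{lem}

\begin{proof}
Since $k:=\lambda^2/2<c$, there is a closed curve $y:[0,T]\to\tilde M$ with $A_k(y)<0$. The projection $x$ of $t\mapsto y(Tt)$ lies in $\Lambda_0$, and
\[
J_\lambda(x)=\lambda L(x)-\Phi(x)\le\frac{L(x)^2}{2T}+\frac{\lambda^2T}{2}-\Phi(x)=A_k(y)<0 .
\]
The image of a path from a constant loop to $x$ belongs to $\F_\lambda$. Hence $\mu(\lambda)<\infty$.

Choose $r>0$ so small that $4br\le\lambda/2$ and that the nearest point projection $\rho$ onto $M$ is smooth, with $|d\rho|\le2$, on the $2r$-neighbourhood of $M$. Let $x\in\Lambda_0$ be any loop with $L(x)\le r$. Then $|x(t)-x(0)|\le L(x)\le r$ for all $t$, so
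\[
u(s,t):=\rho\bigl(x(0)+s(x(t)-x(0))\bigr)
\]
defines a smooth path in $\Lambda_0$ from a constant loop to $x$. It satisfies $|\partial_su|\le2L(x)$ and $|\partial_tu|\le2|\dot x|$. As $\Phi$ vanishes on constant loops,
\begin{equation}\label{eq:short}
|\Phi(x)|=\Bigl|\int_u\tau\Bigr|\le4bL(x)^2\le\frac\lambda2L(x)\qquad\text{if }L(x)\le r .
\end{equation}
Thus $J_\lambda\ge\lambda L/2\ge0$ on $\{L\le r\}$. Every $F\in\F_\lambda$ therefore contains a loop with $L>r$ as well as one with $L=0$. Being connected, it contains a loop with $L=r$. Hence $\mu(\lambda)\ge\lambda r/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}(2)}

Hypothesis (1) of Theorem \ref{thm:minimax} holds because $J_\lambda$ is non-decreasing in $\lambda$. Hypothesis (2) holds because $\psi_1^\lambda$ is continuous, fixes the constant loops and does not increase $J_\lambda$. Hypothesis (3) follows from Lemma \ref{lem:pass}.

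So $\mu$ is monotone, and by Lebesgue's theorem it has a finite derivative at almost every $\lambda\in I$. For each such $\lambda$ we obtain $x\in\Lambda_0$ with $V_\lambda(x)=0$ and $J_\lambda(x)=\mu(\lambda)>0$. This loop is not constant, since $J_\lambda$ vanishes on constant loops. By Lemma \ref{lem:orbit} it gives a contractible closed orbit of energy $\lambda^2/2$. The map $\lambda\mapsto\lambda^2/2$ is a diffeomorphism from $I$ onto $(0,c)$, so these energies have full measure in $(0,c)$. \qed

\begin{rem*}
We derive the additional assertions of \cite[Theorem 5.8]{Mer}. Let $k=\lambda^2/2$. If $x$ is non-constant and $T=L(x)/\lambda$, then at $(x,T)$ we have
\[
S_k=J_\lambda,\qquad\partial_TS_k=0,\qquad\partial_xS_k=dJ_\lambda .
\]
So the orbit found above has positive $S_k$-action. It is not a strict local minimizer of $S_k$, since its small time shifts are distinct nearby loops with the same action.

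The same conclusions hold for any $k\in(0,c)$ for which $S_k$ satisfies the Palais--Smale condition at the level $\mu(\lambda)$. To see this, choose $F_n\in\F_\lambda$ with $\max_{F_n}J_\lambda\to\mu(\lambda)$, and $z_n\in F_n$ with $J_\lambda(\psi_1^\lambda z_n)\ge\mu(\lambda)$. By \eqref{eq:descent} there are points $x_n$ on the flow lines of the $z_n$ with $J_\lambda(x_n)\to\mu(\lambda)$ and $\|V_\lambda(x_n)\|\to0$. As $\mu(\lambda)>0$, \eqref{eq:short} keeps $L(x_n)$ away from zero, so $\|dJ_\lambda(x_n)\|\to0$. Hence $(x_n,L(x_n)/\lambda)$ is a Palais--Smale sequence for $S_k$, and any of its limit points gives the required orbit.
\end{rem*}

\end{document}
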